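\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{ques}{Question}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{notation}{Notation}[section]

\begin{document}

\title{Subexponential estimates in the Kurosh and Levitzki problems\\
for special Jordan and alternative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1957 A.~I.~Shirshov proved that finitely generated special Jordan
algebras and alternative algebras with the identity $x^n=0$ are nilpotent.
His argument bounds the nilpotency index by a tower of exponentials whose
height grows with the number of generators. We ask for these classes the
question that E.~I.~Zelmanov asked for associative rings: {\it does the
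nilpotency index grow exponentially in $n$?}

We show that it does not, over any commutative ring of scalars. If the
Jordan algebra generated by $m$ elements of an associative algebra
satisfies $x^n=0$, then every product of at least $\Psi(m,n,n)$ of these
elements is zero, where
$$\Psi(m,n,d)=(m+1)^{5m}\,d^{2m}\,(mnd)^{38\log_2(mnd)}.$$
For an alternative algebra with a fixed number of generators the index is
at most $n^{O(\log n)}$. Similar estimates hold for algebraic algebras of
bounded degree. All of them follow from a statement about words. Call a word
{\it special} if it is the leading word of a Jordan polynomial. Then every
word of length at least $\Psi(m,n,d)$ in $m$ letters contains either the
$d$th power of a special word or $n$ consecutive special subwords in
lexicographically decreasing order. The proof combines a local criterion for
a word to be special with Dilworth's theorem.
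\end{abstract}

\medskip

{\bf Keywords:} special Jordan algebras, alternative algebras, nilpotency
index, Kurosh problem, $n$-divisibility, Dilworth's theorem.

\section{Introduction}

\subsection{Shirshov's theorems on non-associative nil algebras}

Let $\Phi$ be a commutative ring with unity and let $A$ be an associative
$\Phi$-algebra generated by $x_1,\dots,x_m$.

\begin{definition}
The {\em Jordan algebra generated by} $x_1,\dots,x_m$ is the least
$\Phi$-submodule $J\subseteq A$ which contains these elements and is closed
under the operations $a^2$ and $aba$. The algebra $A$ is an {\em associative
envelope} of $J$.
\end{definition}

The module $J$ is closed under powers and under the operations
$$a\circ b=ab+ba,\qquad \{a,b,c\}=abc+cba .$$
If $1/2\in\Phi$, it is the usual special Jordan algebra generated by the
$x_i$ with respect to $a\circ b$.

\begin{definition}
An element $a$ is {\em integral of degree $d$} if $a^d$ is a
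$\Phi$-linear combination of $a,a^2,\dots,a^{d-1}$.
\end{definition}

The Levitzki problem asks whether a finitely generated algebra with the
identity $x^n=0$ is nilpotent. The Kurosh problem, in its bounded form, asks
whether a finitely generated algebra whose elements are integral of bounded
degree is a finitely generated module. Shirshov \cite{Sh1,Sh2} solved both
problems for special Jordan algebras and for alternative algebras; see also
\cite[Chapter 5]{ZSSS}. In the Jordan case the hypothesis concerns only the
elements of $J$, while the conclusion holds for the whole envelope $A$.
Zelmanov \cite{Z79,Z82} later solved both problems for arbitrary Jordan
algebras. Height theorems for classes close to associative algebras were
obtained by S.~V.~Pchelintsev \cite{Pch} and A.~Ya.~Belov \cite{Bel88}.

\subsection{Estimates in the associative case}

For associative algebras the quantitative side of these problems has been
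studied in detail. Belov \cite{Bel92} obtained an exponential estimate for
the nilpotency index. In the Dniester Notebook \cite{Dn} Zelmanov asked
whether this index grows exponentially in $n$ for two-generated rings with
the identity $x^n=0$. Belov and M.~I.~Kharitonov \cite{BK} answered by an
estimate of the form $n^{O(\log n)}$. M.~Domokos \cite{Dom} then derived a
polynomial estimate over infinite fields from the invariant theory of
matrices.

These results do not apply directly when only the elements of $J$ are
subject to an identity. The combinatorial proofs substitute arbitrary
subwords into the identity, and a subword need not be related to any element
of $J$. The identities of $A$ can also have much higher degree than those of
$J$. For example, let $A$ be the Clifford algebra of a non-degenerate form
in $m$ variables over an algebraically closed field of characteristic zero.
Every element of $J$ is quadratic, but $A$ contains matrices of order
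$2^{\lfloor m/2\rfloor}$.

\subsection{Special words and $n$-divisibility}

We identify the letters of the alphabet with the integers $1,\dots,m$. We
write $u\succ v$ if the words $u$ and $v$ differ at some position and $u$
has the greater letter at the first such position. The {\em Jordan
polynomials} are the elements of the Jordan algebra generated by the letters
in the free associative ring. The following notions go back to \cite{Sh1}.

\begin{definition}
A non-empty word $u$ is {\em special} if some Jordan polynomial has the form
$$u+\sum_{v\prec u,\ |v|=|u|}c_v\,v,\qquad c_v\in\mathbb Z .$$
A word is {\em specially $n$-divisible} if it has a subword
$u_1u_2\cdots u_n$ in which all $u_i$ are special and
$u_1\succ u_2\succ\dots\succ u_n$.
\end{definition}

Shirshov produces special subwords by induction on the alphabet. He cuts a
word at the occurrences of its greatest letter and regards the pieces as new
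letters. The number of possible pieces is exponential in the estimate
obtained at the preceding step, so each letter adds an exponential to the
result. We have found no better explicit estimate for special
$n$-divisibility in the literature. This leaves the following form of
Zelmanov's question.

\begin{ques}\label{q}
Fix the number of generators. Does the nilpotency index of special Jordan
rings with the identity $x^n=0$, and of their associative envelopes, grow
exponentially in $n$, or even faster? What is the answer for alternative
rings?
\end{ques}

\subsection{The results obtained}

For integers $m,n,d\geqslant2$ put
$$\Psi(m,n,d)=(m+1)^{5m}\,d^{2m}\,(mnd)^{38\log_2(mnd)}.$$
{\bf The main result} is combinatorial.

\begin{theorem}\label{t:words}
Every word of length at least $\Psi(m,n,d)$ in $m$ letters either contains
the $d$th power of a special word or is specially $n$-divisible.
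\end{theorem}

It has the following consequences over an arbitrary ring $\Phi$.

\begin{theorem}\label{t:jordan}
Let an associative algebra $A$ be generated by $m$ elements, and let $J$ be
the Jordan algebra generated by the same elements.

a) If $a^n=0$ for all $a\in J$, then every product of at least
$\Psi(m,n,n)$ generators is zero.

b) Suppose that all elements of $J$ are integral of degree $d$, and that
$$\sum_{\pi\in S_n}\alpha_\pi\,a_{\pi(1)}\cdots a_{\pi(n)}=0
\qquad\text{for all }a_1,\dots,a_n\in J,$$
where the $\alpha_\pi\in\Phi$ are fixed and $\alpha_{\rm id}=1$. Then $A$ is
spanned by the words of length less than $\Psi(m,n,d)$.

c) If all elements of $J$ are integral of degree $d$, then $A$ is spanned by
the words of length less than $\Psi\bigl(m,d(d+3)/2,d\bigr)$.
\end{theorem}

\begin{theorem}\label{t:alt}
Let $A$ be an alternative algebra with $l\geqslant2$ generators, and put
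$m=2^l-1$.

a) If $A$ satisfies $x^n=0$, then every monomial of degree at least
$l\,\Psi(m,n,n)+1$ in the generators is zero.

b) If all elements of $A$ are integral of degree $d$, then $A$ is spanned by
the monomials of degree less than $l\,\Psi\bigl(m,d(d+3)/2,d\bigr)+1$.
\end{theorem}

\begin{corollary}
For a fixed number of generators, all the nilpotency indices in
Question~\ref{q} are at most $n^{O(\log n)}$. In particular, they grow
subexponentially.
\end{corollary}

The new ingredient is in Section~\ref{s:special}, where the induction on the
alphabet is replaced by a local criterion that treats all letters at once.
The counting in Section~\ref{s:count} adapts the method of Belov and
Kharitonov \cite{BK}: positions are coloured by chains of increasing tails,
and the length of the compared beginnings is then multiplied step by step.
The use of Dilworth's theorem for $n$-divisibility is due to V.~N.~Latyshev
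\cite{Lat}. Apart from Dilworth's theorem and the standard identities of
alternative algebras, the paper is self-contained.

\subsection{On estimates from below}

An associative algebra with the identity $x^n=0$ satisfies the hypotheses of
Theorems~\ref{t:jordan}a and \ref{t:alt}a. Hence E.~N.~Kuzmin's lower bound
$n(n+1)/2$ for its nilpotency index \cite{Kuz} applies to both theorems.
The dependence on $m$ is present already for $n=2$. In the exterior algebra
on $m$ generators, $J$ is the span of the generators and satisfies $a^2=0$,
while the product of all generators is non-zero.

\section{Recognition of special subwords}\label{s:special}

\subsection{Outline of the proof of Theorem~\ref{t:words}}

Lemmas~\ref{l:rules}--\ref{l:cone} show that a word is special if its last
letters are small enough in comparison with its first letter. Nothing is
required of the letters in between. This leads to a family of short words
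which we call {\em gates}. By Lemma~\ref{l:gate}, the subword between two
distant occurrences of the same letter is special whenever the second
occurrence ends a gate. By Lemma~\ref{l:free}, words without gates are short
and few in number.

We then mark the ends of all gates in a long word and colour the marked
positions by means of Dilworth's theorem. We count the subwords which begin
at a marked position and extend over $k$ successive gates. When $k$ is
doubled, their number is multiplied by at most a polynomial in $m,n,d$
(Lemma~\ref{l:double}). After logarithmically many doublings each of these
subwords has few occurrences (Lemma~\ref{l:repeat}), and this bounds the
length of the word.

\subsection{Rules for forming special words}

\begin{lemma}\label{l:rules}
Letters and powers of special words are special. If $p,q,r$ are special,
then

a) $pr$ is special provided that $pr\succ rp$;

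b) $pqr$ is special provided that $pqr\succ rqp$.

Both conditions hold if $p$ begins with a greater letter than $r$.
\end{lemma}

\begin{proof}
The leading word of a product of homogeneous polynomials is the product of
their leading words. Let $P,Q,R$ be Jordan polynomials for $p,q,r$. Then
$P^s$, $P\circ R$ and $\{P,Q,R\}$ are the required polynomials.
\end{proof}

The next lemma is the basic observation of \cite{Sh1}.

\begin{lemma}\label{l:top}
Suppose that a word begins with a letter $y$, contains no letter greater
than $y$, and ends with a letter less than $y$. Then it is special.
\end{lemma}

\begin{proof}
The word has the form $y^{s_1}z_1\,y^{s_2}z_2\cdots y^{s_k}z_k$, where
$s_1\geqslant1$, $s_i\geqslant0$ and $z_i<y$. Its beginning $y^{s_1}z_1$ is
special by rule a). Append the remaining blocks $y^{s_i}z_i$ one at a time,
using rule a) if $s_i=0$ and rule b) otherwise.
\end{proof}

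We now allow letters greater than the first one.

\begin{lemma}\label{l:glue}
Let $v$ begin with $y$ and contain no letter greater than $y$. Let $w$ be a
special word beginning with a letter $y_1>y$. Then the word
$$v\,w\,z\,y^s z'$$
is special for all letters $z,z'<y$ and all $s\geqslant0$.
\end{lemma}

\begin{proof}
Write $v=p\,y^t$ with $t\geqslant0$ maximal. Either $p$ is empty and
$t\geqslant1$, or $p$ is special by Lemma~\ref{l:top}.

Put $q_j=y^t w\,z\,y^j$. The word $q_0$ is special by rule a) if $t=0$ and
by rule b) if $t\geqslant1$. The word $q_jy$ begins with $y^ty_1$, whereas
$yq_j$ begins with $y^{t+1}$. Hence $q_jy\succ yq_j$, and by rule a) all the
$q_j$ are special.

The word in question is $p\,q_s\,z'$. It begins with $y>z'$. So it is
special by rule a) if $p$ is empty and by rule b) otherwise.
\end{proof}

\begin{lemma}\label{l:cone}
Let $u=y\,c_k\cdots c_2c_1$, where $k\geqslant0$ and the letters $c_i$
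satisfy
$$c_i<y+\Bigl\lfloor\frac{i-1}2\Bigr\rfloor\qquad(1\leqslant i\leqslant k).$$
Then $u$ is special.
\end{lemma}

\begin{proof}
We use induction on $k$; the case $k=0$ is clear. Let $k\geqslant1$. If $u$
has no letter greater than $y$, apply Lemma~\ref{l:top}.

Otherwise let $y_1$ be the leftmost such letter. Since $c_1,c_2<y$, we can
write $u=v\,w\,c_2c_1$, where $w$ begins with this occurrence of $y_1$.
Apart from the first letter of $w$, its $i$th letter from the end is
$$c_{i+2}<y+1+\Bigl\lfloor\frac{i-1}2\Bigr\rfloor
\leqslant y_1+\Bigl\lfloor\frac{i-1}2\Bigr\rfloor .$$
So $w$ is special by induction, and Lemma~\ref{l:glue} applies with $s=0$.
\end{proof}

\subsection{Gates}

\begin{definition}
A {\em gate} is a word of the form
$$c_{2m}\cdots c_2c_1\;z\,y^s z'\,y,$$
where $s\geqslant0$ and the letters satisfy
$$z,z'<y,\qquad c_i\leqslant y+\Bigl\lfloor\frac{i-1}2\Bigr\rfloor
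\quad(1\leqslant i\leqslant2m).$$
\end{definition}

\begin{lemma}\label{l:gate}
Let $g$ be a gate with last letter $y$, and let $h$ be any word, possibly
empty. Then the word obtained from $y\,h\,g$ by deleting the last letter is
special.
\end{lemma}

\begin{proof}
The word is $u=y\,h\,c_{2m}\cdots c_1\,z\,y^sz'$. If it has no letter
greater than $y$, apply Lemma~\ref{l:top}.

Otherwise $u=v\,w\,z\,y^sz'$, where $w$ begins with the leftmost letter
$y_1>y$. The $i$th letter of $w$ from the end is less than
$y_1+\lfloor(i-1)/2\rfloor$. For $i\leqslant2m$ this follows from the
definition of a gate, and for $i>2m$ the bound exceeds $m$. Thus $w$ is
special by Lemma~\ref{l:cone}, and $u$ is special by Lemma~\ref{l:glue}.
\end{proof}

\begin{notation}
Put $G=4md$.
\end{notation}

\begin{lemma}\label{l:free}
A word which contains neither a gate nor the $d$th power of a letter has
length less than $G$. There are at most $(m+1)^{5m}d^{2m}$ such words.
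\end{lemma}

\begin{proof}
Let $v=v_1v_2\cdots$ be such a word. Call a position $q$ {\em $y$-safe} if
$q>2m$ and
$$v_{q-i}\leqslant y+\Bigl\lfloor\frac{i-1}2\Bigr\rfloor
\qquad(1\leqslant i\leqslant 2m).$$
We cut $v$ from left to right into pieces
$$b,\ g_m,\ f_m,\ g_{m-1},\ f_{m-1},\ \dots,\ g_1,$$
and stop as soon as $v$ is exhausted. The piece $b$ consists of the first
$2m$ letters, or of the whole word if it is shorter. Before $g_y$ is cut
off, the following condition will hold:

\smallskip
{\it the remainder of $v$ has no letter greater than $y$, and its first
position is $y$-safe.}
\smallskip

\noindent
For $y=m$ this is clear. The condition implies that every position of the
remainder is $y$-safe.

Let $g_y$ be the shortest, possibly empty, beginning of the remainder that
contains all its letters $y$. Suppose that $g_y$ has at least two letters
less than $y$, and let $z,z'$ be the last two of them. Then $g_y$ has a
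subword $z\,y^sz'y$, and the position of $z$ is $y$-safe. Together with the
preceding $2m$ letters of $v$ this subword forms a gate, which is
impossible. Hence
$$g_y=y^s\quad\text{or}\quad g_y=y^s z\,y^{s'},\qquad s,s'<d .$$

Let $f_y$ consist of the next two letters, or fewer if $v$ ends. All letters
after $g_y$ are at most $y-1$. The position after $f_y$ is $(y-1)$-safe.
Indeed, the required inequality for $i=1,2$ concerns the letters of $f_y$.
For $i\geqslant3$ it holds because the first position of $f_y$ is $y$-safe
and
$$y+\Bigl\lfloor\frac{i-3}2\Bigr\rfloor
=(y-1)+\Bigl\lfloor\frac{i-1}2\Bigr\rfloor .$$
So the condition holds for $y-1$. The piece $g_1$ exhausts the word.

It follows that $|v|\leqslant2m+m(2d+1)<4md$. There are at most $(m+1)^{2m}$
possibilities for $b$, at most $(m+1)d^2$ for each $g_y$, and at most
$(m+1)^2$ for each $f_y$. Multiplying these numbers gives the second
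assertion.
\end{proof}

\section{Estimates for the number of marked positions}\label{s:count}

Throughout this section $W$ is a word in $m$ letters which contains no $d$th
power of a special word and is not specially $n$-divisible. We write
$W[s,t]$ for the subword occupying the positions $s,s+1,\dots,t$.

\subsection{Periodicity and marked positions}

\begin{lemma}\label{l:period}
If $t<t'$, then two subwords of $W$ of the same length $L\geqslant d(t'-t)$
beginning at $t$ and $t'$ are different.
\end{lemma}

\begin{proof}
Otherwise $W$ contains $u^{d+1}$, where $u=W[t,t'-1]$. If $u$ is a power of
a letter, it is special. If not, some cyclic shift $u'$ of $u$ begins with
the greatest letter of $u$ and ends with a smaller letter. Then $u'$ is
special by Lemma~\ref{l:top}, and $u^{d+1}$ contains $(u')^d$. Both cases
contradict the choice of $W$.
\end{proof}

\begin{definition}
A position of $W$ is {\em marked} if it is the last position of an
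occurrence of a gate.
\end{definition}

Since $W$ has no $d$th power of a letter, every gate in $W$ has length at
most $2m+d+2\leqslant G$.

\begin{notation}
For a position $t$, let $t^+$ be the least position at which a gate lying
strictly to the right of $t$ ends. Put $t^{(0)}=t$ and
$t^{(k+1)}=(t^{(k)})^+$, and let
$$\sigma_k(t)=W[t,t^{(k)}].$$
\end{notation}

By Lemma~\ref{l:free}, if $t+G\leqslant|W|$ then $t^+$ exists and
$t^+\leqslant t+G$. Thus $k+1\leqslant|\sigma_k(t)|\leqslant kG+1$ whenever
$t+kG\leqslant|W|$. Deleting the first and last letters of $\sigma_1(t)$
leaves a word without gates. Hence the number of different words
$\sigma_1(t)$ is at most
$$S=m^2(m+1)^{5m}d^{2m}.$$
The definition of $t^+$ involves only the letters of $W[t,t^+]$. Therefore
\begin{equation}\label{e:stop}
\text{if the word $\sigma_k(t)$ also occurs at position $t'$, then
$\sigma_k(t')=\sigma_k(t)$.}
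\end{equation}

\begin{notation}
Put $H=mnG$. Let $\kappa=2^r$ be the least power of two with
$\kappa\geqslant(d+1)H$, and put
$$K=\kappa G+1,\qquad p=mnK .$$
For $t\leqslant|W|-K+1$ let $\omega(t)=W[t,t+K-1]$. Let $\Omega$ be the set
of marked positions $t\leqslant|W|-K+1$.
\end{notation}

For $t\in\Omega$ and $k\leqslant\kappa$, the word $\sigma_k(t)$ is defined
and is a beginning of $\omega(t)$.

\begin{lemma}\label{l:descent}
There are no marked positions $t_1<\dots<t_{n+1}$ carrying the same letter
such that $t_{i+1}-t_i\geqslant K$ for all $i$ and
$\omega(t_1)\succ\dots\succ\omega(t_n)$.
\end{lemma}

\begin{proof}
Suppose that such positions exist, and put $u_i=W[t_i,t_{i+1}-1]$. A gate
ending at $t_{i+1}$ has length at most $G<K$, so it lies strictly to the
right of $t_i$. By Lemma~\ref{l:gate} the word $u_i$ is special. It begins
with $\omega(t_i)$, so $u_1\succ\dots\succ u_n$. Thus $W$ is specially
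$n$-divisible, a contradiction.
\end{proof}

\begin{lemma}\label{l:repeat}
For $t\in\Omega$ the word $v=\sigma_\kappa(t)$ occurs in $W$ at most $2nK$
times.
\end{lemma}

\begin{proof}
Suppose the contrary. Taking every $2K$th occurrence, we obtain occurrences
at positions $s_1<\dots<s_{n+1}$ with $s_{i+1}-s_i\geqslant2K$.

Consider the offsets $t^{(j)}-t$ for $1\leqslant j\leqslant mn$. They are
distinct and do not exceed $H$. Each of them is the end of a gate contained
in $v$, so it gives a marked position in every occurrence of $v$. Some $n$
of these offsets, say $o_1,\dots,o_n$, carry the same letter.

Since $|v|>(d+1)H$, the subwords of length $dH$ beginning at these offsets
lie inside $v$. They are pairwise different by Lemma~\ref{l:period}. Number
the offsets so that these subwords decrease lexicographically. Put
$t_i=s_i+o_i$ for $i\leqslant n$, and $t_{n+1}=s_{n+1}+o_n$. Then
$t_{i+1}-t_i\geqslant2K-H\geqslant K$. Since $dH\leqslant K$, we also have
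$\omega(t_1)\succ\dots\succ\omega(t_n)$. This contradicts
Lemma~\ref{l:descent}.
\end{proof}

\subsection{An application of Dilworth's theorem}

Dilworth's theorem \cite{Dil} states that a finite partially ordered set
whose antichains have at most $p$ elements is a union of $p$ disjoint
chains, some of which may be empty.

Order $\Omega$ by letting $t$ precede $t'$ if $t<t'$ and either
$\omega(t)\prec\omega(t')$ or $\omega(t)=\omega(t')$. Along an antichain,
read from left to right, the words $\omega(t)$ strictly decrease. An
antichain with $p+1$ elements would contain $nK+1$ positions carrying the
same letter. Taking every $K$th of them would give $n+1$ positions forbidden
by Lemma~\ref{l:descent}.

So $\Omega$ splits into $p$ chains. We give each chain its own colour.

\begin{definition}
For $1\leqslant k\leqslant\kappa$, the {\em $k$-type} of $t\in\Omega$ is the
pair consisting of the colour of $t$ and the word $\sigma_k(t)$. Let $F(k)$
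be the number of $k$-types that occur.
\end{definition}

Clearly $F(1)\leqslant pS$.

\begin{lemma}[basic]\label{l:double}
If $2k\leqslant\kappa$, then $F(2k)\leqslant2p^2F(k)$.
\end{lemma}

\begin{proof}
We may assume that $\Omega$ is non-empty. First we show that the positions
of a given $k$-type are consecutive in their chain. Let $t<t'<t''$ have the
same colour, and let $\sigma_k(t)=\sigma_k(t'')$. The word $\omega(t')$ lies
lexicographically between two words beginning with $\sigma_k(t)$, so it also
begins with $\sigma_k(t)$. By \eqref{e:stop}, $\sigma_k(t')=\sigma_k(t)$.

Cut the interval of integers from $\min\Omega$ to $|W|-K+1$ immediately
before the first position of each $k$-type. This gives $F(k)$ intervals. By
the preceding paragraph, within one interval $I$ the word $\sigma_k(t)$ is
determined by the colour of $t$.

Let $t\in\Omega\cap I$. If $t^{(k)}\in I$, then $t^{(k)}\in\Omega$. The word
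$\sigma_{2k}(t)$ is obtained by joining $\sigma_k(t)$ and
$\sigma_k(t^{(k)})$ along their common letter. So the $2k$-type of $t$ is
determined by the colours of $t$ and $t^{(k)}$, which leaves at most $p^2$
possibilities. If $t^{(k)}\notin I$, then $t$ is one of the last $kG$
positions of $I$.

Hence at most $p^2+kG\leqslant2p^2$ different $2k$-types occur in each
interval.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{t:words}}

Applying Lemma~\ref{l:double} $r$ times and then Lemma~\ref{l:repeat}, we
obtain
$$|\Omega|\leqslant2nK\,F(\kappa)\leqslant2nK\cdot pS\,(2p^2)^r .$$
On the other hand, the positions $1^{(i)}$ with
$1\leqslant i\leqslant(|W|-K)/G$ are distinct and belong to $\Omega$.
Therefore
\begin{equation}\label{e:length}
|W|<K+G(|\Omega|+1)\leqslant4nKG\cdot pS\,(2p^2)^r .
\end{equation}

It remains to substitute the parameters. Put $D=mnd$ and $\lambda=\log_2D$,
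so that $D\geqslant8$ and $\lambda\geqslant3$. Since
$(d+1)H\leqslant6m^2nd^2$, we have
$$\kappa<12m^2nd^2<D^3,\qquad K\leqslant48m^3nd^3,\qquad
p\leqslant48m^4n^2d^3\leqslant6D^4 .$$
Thus $r<3\lambda$ and $2p^2\leqslant72D^8<D^{11}$, which gives
$(2p^2)^r<D^{33\lambda}$. Further, $nK\leqslant24D^3$, $G\leqslant2D$ and
$m^2\leqslant D^2/16$. Hence
$$4nKG\cdot p\cdot m^2\leqslant72D^{10}<D^{5\lambda}.$$
Now \eqref{e:length} yields
$$|W|<(m+1)^{5m}d^{2m}D^{38\lambda}=\Psi(m,n,d).$$
This proves {\bf Theorem~\ref{t:words}}. \qed

\section{Proof of Theorems~\ref{t:jordan} and \ref{t:alt}}

\subsection{Special Jordan algebras}

We use the same notation for a word and for its value in $A$.

Assume the hypotheses of Theorem~\ref{t:jordan}b, and let $W$ be a word of
length at least $\Psi(m,n,d)$. By Theorem~\ref{t:words} one of two cases
occurs.

{\it The word $W$ contains $u^d$ with $u$ special.} Let $U$ be a Jordan
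polynomial for $u$. Its value lies in $J$, so in $A$ the element $U^d$ is a
combination of lower powers of $U$. Hence $u^d$ is a combination of
lexicographically smaller words of the same length and of shorter words.

{\it The word $W$ contains $u_1\cdots u_n$ with special
$u_1\succ\dots\succ u_n$.} Substitute Jordan polynomials $U_i$ for the $u_i$
into the identity. For $\pi\neq{\rm id}$, the least index $i$ moved by $\pi$
satisfies $\pi(i)>i$. Therefore
$u_{\pi(1)}\cdots u_{\pi(n)}\prec u_1\cdots u_n$. So $u_1\cdots u_n$ is a
combination of lexicographically smaller words of the same length.

In both cases $W$ is a combination of words that are shorter, or have the
same length and are lexicographically smaller. Induction proves part b).

Under the hypothesis of part a), the full linearization of $a^n=0$ is the
identity $\sum_\pi a_{\pi(1)}\cdots a_{\pi(n)}=0$ on $J$. It is obtained by
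inclusion and exclusion, so it holds over every $\Phi$. Take $d=n$ in the
argument above. Since $U^n=0$, no shorter words appear. Thus every word of
length at least $\Psi(m,n,n)$ is a combination of smaller words of the same
length. By induction on the lexicographic order all these words are zero,
which proves a).

For part c), consider the polynomial
$$h(x,y_1,\dots,y_d)=\sum_{\pi\in S_d}\operatorname{sgn}(\pi)\,
[x^{\pi(1)},y_1]\cdots[x^{\pi(d)},y_d].$$
It is an alternating multilinear function of $x,x^2,\dots,x^d$. Hence it
vanishes whenever $x$ is integral of degree $d$. The monomial
$xy_1x^2y_2\cdots x^dy_d$ has coefficient $1$ in $h$: reading it from the
left forces $\pi(i)=i$ and the choice of the term $x^iy_i$ in each
commutator. The full linearization of $h$ in $x$ is therefore a multilinear
identity on $J$ of degree $d(d+3)/2$ with a coefficient equal to $1$.
Renumber the variables and apply part b). {\bf Theorem~\ref{t:jordan}} is
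proved. \qed

\subsection{Alternative algebras}

In an alternative algebra let $R_a$ be the operator of right multiplication
by $a$, written on the right. Right alternativity and the right Moufang
identity give
\begin{equation}\label{e:R}
R_{a^2}=R_a^2,\qquad R_{aba}=R_aR_bR_a ,
\end{equation}
and consequently $R_{a^k}=R_a^k$ for all $k$. We also use the Moufang
identities $(aba)c=a(b(ac))$ and $(ab)(ca)=a(bc)a$; see
\cite[Chapter 2]{ZSSS}.

Let $x_1,\dots,x_l$ be the generators. Call a monomial {\em basic} if it has
the form $(\cdots(x_{i_1}x_{i_2})\cdots)x_{i_k}$ with $i_1<\dots<i_k$. There
are $2^l-1$ basic monomials, each of degree at most $l$. The following
reduction belongs to the classical theory developed in \cite{Sh1,ZSSS}. We
include a proof that works over any $\Phi$.

\begin{lemma}\label{l:basic}
For every monomial $v$ of degree $k$, the operator $R_v$ is a linear
combination of products $R_{w_1}\cdots R_{w_s}$, where the $w_i$ are basic
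monomials of total degree $k$.
\end{lemma}

\begin{proof}
In the free alternative algebra let $I$ be the span of all elements $a^2$
and $aba$, and write $\equiv$ for congruence modulo $I$. Linearization gives
\begin{equation}\label{e:cong}
ab\equiv-ba,\qquad (ab)c\equiv-(cb)a .
\end{equation}
We show that $I$ is an ideal. First, $a^2c=a(ac)\equiv-aca\equiv0$. Hence
$(a\circ b)c\equiv0$ and $c(a\circ b)\equiv0$. Using these congruences and
\eqref{e:cong}, we get
\begin{align*}
(aba)c=a(b(ac))&\equiv-a((ac)b)\equiv((ac)b)a\\
&\equiv-(ab)(ac)\equiv(ab)(ca)=a(bc)a\equiv0 .
\end{align*}
So $I$ is a right ideal, and by \eqref{e:cong} it is two-sided.

In the quotient by $I$ we have $a(bc)=(ac)b$, so every monomial equals a
left-normed one. We also have $b^2=0$ and $(ab)b=0$. Hence a left-normed
monomial is an alternating function of its letters. The quotient is
therefore spanned by the basic monomials.

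The ideal $I$ is spanned by the homogeneous elements $a^2$, $a\circ b$,
$aba$ and $(ab)c+(cb)a$, where $a,b,c$ are monomials. Thus $v$ is a
combination of basic monomials of degree $k$ and of such elements of degree
$k$. By \eqref{e:R} and its linearizations, the right multiplication by each
of the latter elements is a homogeneous polynomial in $R_a,R_b,R_c$. The
monomials $a,b,c$ have degree less than $k$, and induction on $k$ completes
the proof.
\end{proof}

Now let $A$ be as in Theorem~\ref{t:alt}. Let $B$ be the associative algebra
generated by the $m=2^l-1$ operators $R_w$ with $w$ basic. By \eqref{e:R},
the Jordan algebra generated by these operators consists of operators $R_a$
with $a\in A$. Since $R_{a^k}=R_a^k$, it satisfies $x^n=0$ in case a), and
its elements are integral of degree $d$ in case b). So
Theorem~\ref{t:jordan} applies to $B$.

Every monomial of degree $N$ in $A$ has the form $x_iR_{v_1}\cdots R_{v_j}$,
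where the $v$'s are monomials of total degree $N-1$. By
Lemma~\ref{l:basic} it is a combination of elements
$$x_iR_{w_1}\cdots R_{w_s},\qquad w_1,\dots,w_s\text{ basic},\quad
s\geqslant(N-1)/l .$$
In case a) these elements vanish as soon as
$N\geqslant l\,\Psi(m,n,n)+1$. In case b), Theorem~\ref{t:jordan}c shows
that $A$ is spanned by such elements with $s<\Psi(m,d(d+3)/2,d)$, and each
of them is a monomial of degree at most $ls+1$. {\bf Theorem~\ref{t:alt}} is
proved. \qed

\section{Comments}

We have made no attempt to optimize the constants in $\Psi$. The factor
$(mnd)^{O(\log mnd)}$ comes from the repeated use of Lemma~\ref{l:double}.
Our argument does not give an estimate polynomial in $n$, such as the one
known for associative nil algebras \cite{Dom}. The factor $(md)^{O(m)}$ is
the number of words without gates. We do not know whether the nilpotency
index in Theorem~\ref{t:jordan}a is bounded by a polynomial in $m$ and $n$
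over every ring of scalars.

The proof of Theorem~\ref{t:jordan} uses the associative envelope
throughout, and it gives no estimate for exceptional Jordan algebras. It
would be interesting to find an analogue of gates for words in the
multiplication algebra of an arbitrary Jordan algebra.

\end{document}
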